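\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]

\begin{document}

\title[Formal oscillatory integrals and the trace]
{Formal oscillatory integrals and the cyclic symmetry of the trace}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karabegov identified in \cite{K} the formal oscillatory kernels of a family
of polydifferential operators attached to a star product with separation of
variables on a pseudo-K\"ahler manifold. We give a short proof of this
theorem, including the exact normalization of the kernels. After integration
over the base point, each operator becomes a cyclically symmetric functional.
The symmetry reduces the axioms of a formal oscillatory integral to ordinary
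integration by parts and to the definition of the canonical trace density.
Neither the dual star product nor the local construction of the trace density
is used.
\end{abstract}

\maketitle

\section{Introduction}

In Berezin's quantization of a K\"ahler manifold \cite{Ber}, the symbol of a
product of operators is an integral whose phase is built from a K\"ahler
potential. A general star product with separation of variables $\star$ on a
pseudo-K\"ahler manifold $M$ is defined algebraically, but it still obeys a
formal version of Berezin's formulas. If $I$ is its formal Berezin transform
and $\mu$ is its canonical trace density, then for all $l\geq 1$ and
$x_0\in M$,
\begin{equation}\label{E:main}
 (If_1\star\ldots\star If_l)(x_0)=
 \int_{(x_0,\ldots,x_0)} e^{F^{(l)}}\,
 f_1\otimes\ldots\otimes f_l\;\mu^{\otimes l}.
\end{equation}
The right-hand side is a formal oscillatory integral (FOI), and its phase
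$F^{(l)}$ is the function (\ref{E:F}) below. Formula (\ref{E:main}) means that
the left-hand side satisfies three axioms. They govern integration by parts,
differentiation in the formal parameter $\nu$, and the leading term.

The first axiom was established for $l=1,2$ by Karabegov and Schlichenmaier
\cite{KS}. The full statement is the main theorem of
\cite[Theorem 8.1]{K}, and we know of no other proof of it. The argument in
\cite{KS} and \cite{K} passes to the product $I^{-1}(If\star Ig)$ and to its
opposite, the dual star product. It needs the separation of variables for
these products, a potential of the dual classifying form solving a system of
equations that involve $I$, the theorem of \cite{LMP2} expressing $\mu$
through that potential, and an identity intertwining the $\nu$-derivations of
two star products. For general $l$, the first axiom is treated in \cite{K} by
a reference to the method of \cite{KS}.

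In this paper we replace these steps with one observation. Multiply the
left-hand side of (\ref{E:main}) by $f_0(x_0)$ and integrate against $\mu$.
Since $\mu$ is a trace density, the result is cyclically symmetric in
$f_0,\ldots,f_l$. Any of the formal integration variables can therefore be
moved to the place of $x_0$, where the integration is a genuine one. The first
axiom then follows from Stokes' theorem, and the other two follow from the two
conditions that normalize $\mu$. We take from the literature only the
definitions and the existence of the objects in (\ref{E:main}), namely
$\star$, $I$, $\mu$, and the almost analytic extensions used in $F^{(l)}$.

The closest precedent for this observation is due to Reshetikhin and Takhtajan
\cite{RT}. They define a product by a formal integral and deduce the trace
property from the symmetry of a double integral. We argue in the opposite
direction. The functions that we call chains are the amplitudes in Berezin's
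composition formula, and the phase is regarded as a cyclic function of all
$l+1$ points in \cite{K2}. We also keep several elementary ingredients of the
earlier proof. They are credited, and proved, where they occur.

\section{Formal oscillatory integrals and their kernels}

We begin with the definitions of \cite{KS} and \cite{K}, written in
coordinates. A formal function, operator, or distribution is a Laurent series
in $\nu$ with finitely many negative powers and with coefficients of the
corresponding kind. A dot denotes $d/d\nu$.

Let $y^1,\ldots,y^n$ be real coordinates near a point $p$, let
$\p_j=\p/\p y^j$, and let $dy$ be a constant volume form. Suppose that
$\varphi=\nu^{-1}\varphi_{-1}+\varphi_0+\ldots$ is a complex formal function,
that $p$ is a nondegenerate critical point of $\varphi_{-1}$, and that
$\varphi_{-1}(p)=0$. Together with a formal volume form $\rho=e^w dy$, where
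$w=w_0+\nu w_1+\ldots$, it defines the {\it formal oscillatory kernel}
\[
 \nu^{-\frac n2}e^{\varphi}\rho=e^S dy,\qquad
 S=\varphi+w-\frac n2\log\nu .
\]
The derivatives $\p_jS$ and $\dot S$ are formal functions. We set
$S_0=\varphi_0+w_0$.

{\it A formal distribution $\Lambda=\Lambda_0+\nu\Lambda_1+\ldots$ with
support $p$ and with $\Lambda_0\neq0$ is a FOI associated with this kernel if
\begin{equation}\label{E:A}
 \Lambda(\p_jf+f\,\p_jS)=0
\end{equation}
for all $j$ and all formal functions $f$. It is strongly associated with the
kernel if, in addition,
\begin{equation}\label{E:B}
 \frac{d}{d\nu}\Lambda(f)=\Lambda(\dot f+\dot Sf).
\end{equation}}

The invariant form of (\ref{E:A}) used in \cite{K} is
$\Lambda(vf+(v\varphi+\mathrm{div}_\rho v)f)=0$ for all vector fields
$v=v^j\p_j$. One gets it by applying (\ref{E:A}) to $v^jf$ and summing
over~$j$.

Now let $n=2d$, and let $\zeta^1,\ldots,\zeta^d$ be holomorphic coordinates
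centered at $p$. The critical point is {\it of the Hermitian type} if
\[
 \varphi_{-1}=-H_{jk}\zeta^j\bar\zeta^k+O(|\zeta|^3).
\]
Nondegeneracy then means that $\det H\neq0$. In this case we take
$dy=\prod_j\frac{i}{2\pi}d\zeta^j\wedge d\bar\zeta^j$.

{\it The equality $\Lambda(f)=\int_{(p)}e^Sf\,dy$ means that $\Lambda$
satisfies (\ref{E:A}), (\ref{E:B}), and
\begin{equation}\label{E:C}
 \Lambda_0(f)=\frac{e^{S_0(p)}}{\det H}\,f(p).
\end{equation}}

This is the normalization of \cite[Section 5]{K}, because
$(\Omega/2\pi)^d/d!=\det H\,dy$ for
$\Omega=iH_{jk}d\zeta^j\wedge d\bar\zeta^k$.

The next statement, which is part of \cite[Theorem 4.1]{K}, allows one to
speak of {\it the} integral of a kernel and of {\it the} kernel of a FOI. The
first half of the proof follows \cite{KS}.

\begin{proposition}\label{P:unique}
A FOI and the full jet at $p$ of a kernel strongly associated with it
determine each other up to a nonzero factor from $\C$. Under condition
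(\ref{E:C}) they determine each other exactly.
\end{proposition}

\begin{proof}
Let $\Lambda$ be any nonzero formal distribution supported at $p$ which
satisfies (\ref{E:A}), and let $\nu^r\Lambda_r$ be its lowest term. The
coefficient of $\nu^{r-1}$ in (\ref{E:A}) shows that $\Lambda_r$ annihilates
the ideal generated by the functions $\p_j\varphi_{-1}$. By nondegeneracy,
this ideal consists of all germs vanishing at $p$. Hence
$\Lambda_r(f)=\alpha f(p)$ with $\alpha\neq0$, and so $\Lambda(1)\neq0$. If
$\hat\Lambda$ is another solution and $c=\hat\Lambda(1)/\Lambda(1)$, then the
solution $\hat\Lambda-c\Lambda$ annihilates $1$ and must be zero. If both
$\Lambda$ and $\hat\Lambda$ satisfy (\ref{E:B}), then $\dot c=0$.

Conversely, let a FOI $\Lambda$ be strongly associated with $e^Sdy$ and
$e^{\hat S}dy$. By (\ref{E:A}) and (\ref{E:B}), the first derivatives of
$S-\hat S$ in $y^j$ and in $\nu$ belong to
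\[
 \mathcal N=\{h:\ \Lambda(hf)=0\mbox{ for all }f\}.
\]
The space $\mathcal N$ is stable under $\p_j$, since (\ref{E:A}) gives
\[
 \Lambda(f\,\p_jh)=-\Lambda\big(h(\p_jf+f\,\p_jS)\big).
\]
Thus $\Lambda(\p^\beta h)=0$ for $h\in\mathcal N$ and every multi-index
$\beta$. If $h_s$ were the first coefficient of $h$ with a nonzero jet at $p$,
the coefficient of $\nu^s$ would give $\p^\beta h_s(p)=0$ for all $\beta$, a
contradiction. So the elements of $\mathcal N$ have zero jets, and the jet of
$S-\hat S$ is a complex constant. In both directions, (\ref{E:C}) forces the
remaining factor to be~$1$.
\end{proof}

\section{Star products with separation of variables}

Let $(M,\omega_{-1})$ be a pseudo-K\"ahler manifold of complex dimension $m$,
and let $\omega=\nu^{-1}\omega_{-1}+\omega_0+\ldots$ be a closed formal
$(1,1)$-form. We work on a coordinate ball $U\subset M$ with holomorphic
coordinates $z^k$. From here until the Appendix, $\p_k=\p/\p z^k$ and
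$\bar\p_k=\p/\p\bar z^k$. Choose a potential
$\Phi=\nu^{-1}\Phi_{-1}+\Phi_0+\ldots$ on $U$, so that
$\omega=i\p\bar\p\Phi$.

The star product $\star$ of the anti-Wick type with classifying form $\omega$
was constructed in \cite{CMP1}. It is an associative formal bidifferential
product $f\star g=fg+O(\nu)$ with unity $1$ such that
\begin{equation}\label{E:sep}
 a\star f=af,\qquad f\star b=bf
\end{equation}
for holomorphic $a$ and antiholomorphic $b$, and
\begin{equation}\label{E:LR}
 (\p_k\Phi)\star f=\p_kf+f\,\p_k\Phi,\qquad
 f\star(\bar\p_k\Phi)=\bar\p_kf+f\,\bar\p_k\Phi .
\end{equation}
By construction, $L_f:g\mapsto f\star g$ is the only formal differential
operator on $U$ which sends $1$ to $f$ and commutes with all the operators
\begin{equation}\label{E:right}
 \bar z^k\quad\mbox{and}\quad \bar\p_k+\bar\p_k\Phi .
\end{equation}
The formal Berezin transform is the formal differential operator
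$I=1+\nu I_1+\ldots$ defined by $I(ab)=b\star a$ for $a$ and $b$ as above.

{\it The canonical trace density \cite{LMP2} is the formal volume form $\mu$
with leading term $\frac{1}{m!}\left(\frac{\omega_{-1}}{2\pi\nu}\right)^m$
such that, on each ball $U$, the functional $\Tr g=\int_U g\,\mu$ satisfies
\begin{equation}\label{E:trace}
 \Tr(f\star g)=\Tr(g\star f)
\end{equation}
and
\begin{equation}\label{E:norm}
 \frac{d}{d\nu}\Tr g=\Tr(\delta g).
\end{equation}
Here $g$ has compact support in $U$, and $\delta$ is any $\nu$-derivation,
that is, any derivation of $\star$ on $U$ which differs from $d/d\nu$ by a
formal differential operator.}

Set $\lambda=\prod_k\frac{i}{2\pi}dz^k\wedge d\bar z^k$ and
$\gamma=(\gamma_{ks})=(\p_k\bar\p_s\Phi_{-1})$. The condition on the leading
term says that
\begin{equation}\label{E:u}
 \mu=e^u\lambda,\qquad u=-m\log\nu+u_0+\nu u_1+\ldots,\qquad
 e^{u_0}=\det\gamma .
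\end{equation}

To apply (\ref{E:norm}) we need one $\nu$-derivation. The following one was
found in \cite{LMP1}.

\begin{lemma}\label{L:der}
The operator $\delta=\frac{d}{d\nu}+\dot\Phi-L_{\dot\Phi}$ is a derivation
of~$\star$.
\end{lemma}

\begin{proof}
Both $\frac{d}{d\nu}+\dot\Phi$ and $L_{\dot\Phi}$ commute with the operators
(\ref{E:right}), and $\delta1=0$. Therefore $[\delta,L_f]$ is a formal
differential operator which commutes with (\ref{E:right}) and sends $1$ to
$\delta f$. Hence $[\delta,L_f]=L_{\delta f}$, which is the Leibniz rule.
\end{proof}

We abbreviate $\psi=u-\Phi$. The identities below take the place of the
equations for the dual potential in \cite{LMP2}.

\begin{lemma}\label{L:stokes}
If $g$ has compact support in $U$, then $\Tr$ vanishes on
\[
 (\p_k\Phi)\star g+g\,\p_k\psi,\qquad
 g\star(\bar\p_k\Phi)+g\,\bar\p_k\psi,\qquad
 \dot\Phi\star g+g\,\dot\psi .
\]
\end{lemma}

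\begin{proof}
By (\ref{E:LR}) and the definition of $\delta$, these functions are
\[
 e^{-u}\p_k(e^ug),\qquad e^{-u}\bar\p_k(e^ug),\qquad
 e^{-u}\frac{d}{d\nu}(e^ug)-\delta g .
\]
Apply Stokes' theorem to the first two and (\ref{E:norm}) to the third.
\end{proof}

\section{A cyclically symmetric functional}

Fix $l\geq1$. For $x\in U$, let $K_x=K^{(l)}_x$ be the formal distribution on
$U^l$ supported at $(x,\ldots,x)$ for which
\[
 K_x(f_1\otimes\ldots\otimes f_l)=(If_1\star\ldots\star If_l)(x).
\]
We now treat the base point as one more variable. The points of $U^{l+1}$ are
written $(x_0,\ldots,x_l)$, with indices taken modulo $l+1$, and $z_j^k$ are
the coordinates of $x_j$. Functions on a power of $U$ are identified if they
have the same full jet along the diagonal. A {\it test function} is a formal
function on $U^{l+1}$ whose jet along the diagonal has compact support. Set
\[
 (PG)(x)=K_x\big(G(x,\cdot\,)\big),\qquad T(G)=\Tr(PG),
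\]
where in the second formula $G$ is a test function. The mapping $P$ is a
formal differential operator followed by restriction to the diagonal, and
\begin{equation}\label{E:module}
 P\big(h(x_0)G\big)=h\,PG .
\end{equation}

Every function $g$ on $U$ has an almost analytic extension $\tilde g$ to
$U\times U$ (see \cite[Section 3]{KS}). Its Taylor series at each point
$(x,x)$ is that of $g$ at $x$, with the variables $z$ taken from the first
argument and the variables $\bar z$ from the second. Under our identification,
therefore, $\tilde g$ is unique, holomorphic in the first argument, and
antiholomorphic in the second. The mapping $g\mapsto\tilde g$ respects
products and commutes with $\p_k$ (acting on the first argument), with
$\bar\p_k$ (acting on the second), and with $d/d\nu$.

{\it The chain with entries $g_0,\ldots,g_l$ is the function
\[
 [g_0,\ldots,g_l]=\tilde g_0(x_0,x_1)\,\tilde g_1(x_1,x_2)\cdots
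 \tilde g_l(x_l,x_0).
\]
It is a test chain if at least one entry has compact support.}

Chains are multiplied entrywise, and the coordinates $z_j^k$ and $\bar z_j^k$
are chains. The next lemma is a variant of \cite[Lemma 8.2]{K} and is proved
by the same reduction to monomials.

\begin{lemma}\label{L:chain}
We have $P[g_0,\ldots,g_l]=g_0\star\ldots\star g_l$.
\end{lemma}

\begin{proof}
Both sides are multilinear. At a given point and in a given order in $\nu$,
they depend only on finite jets of the entries. So we may assume that
$g_j=a_jb_j$, where $a_j$ and $b_j$ are monomials in $z$ and in $\bar z$,
respectively. The chain is then
$a_0b_l\otimes a_1b_0\otimes\ldots\otimes a_lb_{l-1}$, and $P$ maps it to
\[
 a_0b_l\cdot\big((b_0\star a_1)\star\ldots\star(b_{l-1}\star a_l)\big).
\]
By (\ref{E:sep}) this equals
$(a_0\star b_0)\star\ldots\star(a_l\star b_l)=g_0\star\ldots\star g_l$.
\end{proof}

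\begin{lemma}\label{L:dense}
Let $A$ be a formal differential operator on $U^{l+1}$. If the functional
$G\mapsto\int_U(AG)(x,\ldots,x)\,\lambda$ vanishes on test chains, then it
vanishes on all test functions.
\end{lemma}

\begin{proof}
It suffices to approximate a $\nu$-independent test function $G$, to any
finite order along the diagonal, by finite sums of $\nu$-independent test
chains. Suppose that the derivatives of $G$ of order less than $N$ vanish on
the diagonal, where $N\geq0$. The terms of degree $N$ in the Taylor expansion
of $G$ in $x_1,\ldots,x_l$ about $x_0$ form a finite sum
$\sum c_\beta(x_0)q_\beta$. Here $c_\beta\in C_0^\infty(U)$, and $q_\beta$ is
a monomial of degree $N$ in the differences $z_j^k-z_0^k$ and
$\bar z_j^k-\bar z_0^k$. The function $\sum[c_\beta,1,\ldots,1]\,q_\beta$ is a
finite sum of test chains and has the same terms of degree at most $N$.
Subtracting it from $G$ raises $N$ by one and does not enlarge the support of
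the jet. The claim follows by induction.
\end{proof}

Consider the cyclically symmetric expression
\[
 W=\sum_{j=0}^l\big(\tilde\Phi(x_j,x_{j+1})+\psi(x_j)\big).
\]

\begin{proposition}\label{P:T}
The functional $T$ is invariant under cyclic shifts of $x_0,\ldots,x_l$. For
every test function $G$ and for $D=\p/\p z_j^k$ or $D=\p/\p\bar z_j^k$,
\begin{equation}\label{E:TA}
 T(DG+G\,DW)=0
\end{equation}
and
\begin{equation}\label{E:TB}
 \frac{d}{d\nu}T(G)=T(\dot G+\dot WG).
\end{equation}
\end{proposition}

\begin{proof}
Each assertion says that a functional of the type considered in Lemma
\ref{L:dense} is zero (in (\ref{E:TB}) the terms with $\dot G$ cancel). We may
therefore assume that $G=[g_0,\ldots,g_l]$ is a test chain. Set
$g=g_0\star\ldots\star g_l$. By Lemma \ref{L:chain}, $T(G)=\Tr g$. A cyclic
shift of the variables rotates the entries of the chain, so the invariance of
$T$ follows from (\ref{E:trace}).

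By this invariance, it is enough to prove (\ref{E:TA}) for $j=0$. Only the
first factor of a chain depends on $z_0$, and only the last depends on
$\bar z_0$. Thus, by (\ref{E:LR}),
\begin{align*}
 \frac{\p G}{\p z_0^k}+G\frac{\p W}{\p z_0^k}
 &=[(\p_k\Phi)\star g_0,\,g_1,\ldots,g_l]+(\p_k\psi)(x_0)\,G,\\
 \frac{\p G}{\p\bar z_0^k}+G\frac{\p W}{\p\bar z_0^k}
 &=[g_0,\ldots,g_{l-1},\,g_l\star(\bar\p_k\Phi)]+(\bar\p_k\psi)(x_0)\,G.
\end{align*}
By Lemma \ref{L:chain} and (\ref{E:module}), $P$ maps the right-hand sides to
the first two functions of Lemma \ref{L:stokes}. This proves (\ref{E:TA}).

Since $\dot g_j+\dot\Phi g_j=\delta g_j+\dot\Phi\star g_j$, we have
\[
 \dot G+\dot WG=\sum_{j=0}^l[g_0,\ldots,\delta g_j,\ldots,g_l]
 +\sum_{j=0}^lB_j,
\]
where $B_j=[g_0,\ldots,\dot\Phi\star g_j,\ldots,g_l]+\dot\psi(x_j)\,G$. Now
$PB_0$ is the third function of Lemma \ref{L:stokes}, so $T(B_0)=0$. A cyclic
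shift turns $B_j$ into the term $B_0$ of a rotated chain, so $T(B_j)=0$ for
all $j$. By Lemmas \ref{L:chain} and \ref{L:der}, $P$ maps the first sum to
$\delta g$. Using (\ref{E:norm}), we obtain
\[
 T(\dot G+\dot WG)=\Tr(\delta g)=\frac{d}{d\nu}\Tr g=\frac{d}{d\nu}T(G).
 \qedhere
\]
\end{proof}

\section{The kernels of the distributions $K^{(l)}$}

The phase in (\ref{E:main}) is
\begin{equation}\label{E:F}
 F^{(l)}=\sum_{j=0}^l\big(\tilde\Phi(x_j,x_{j+1})-\Phi(x_j)\big),\qquad
 x_{l+1}=x_0,
\end{equation}
regarded as a function of $x_1,\ldots,x_l$ with parameter $x_0$. To obtain
Karabegov's theorem, it remains to compute a determinant and to remove the
integration over $x_0$.

\begin{theorem}\label{T:main}
Let $\star$ be any star product of the anti-Wick type on a pseudo-K\"ahler
manifold $M$, with classifying form $\omega$ and canonical trace density
$\mu$. Let $x_0\in M$ and $l\geq1$. Then $e^{F^{(l)}}\mu^{\otimes l}$ is a
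formal oscillatory kernel at $p=(x_0,\ldots,x_0)\in M^l$, with a critical
point of the Hermitian type, and
\[
 K^{(l)}_{x_0}(f)=\int_{(p)}e^{F^{(l)}}f\,\mu^{\otimes l}
\]
for all formal functions $f$ on $M^l$. Any other kernel with this property has
the same full jet at $p$.
\end{theorem}

\begin{proof}
Choose $U$ containing $x_0$. Then
$e^{F^{(l)}}\mu^{\otimes l}=e^S\lambda^{\otimes l}$, where
\begin{equation}\label{E:S}
 S=F^{(l)}+u(x_1)+\ldots+u(x_l)=W-u(x_0).
\end{equation}
By (\ref{E:u}), the logarithmic term of $S$ is $-ml\log\nu$, as required in
real dimension $2ml$.

Center the coordinates at $x_0$. The purely holomorphic and the purely
antiholomorphic Taylor terms of $\Phi$ cancel in the cyclic sum (\ref{E:F}).
Hence $F^{(l)}(p)=0$ and
\[
 F^{(l)}_{-1}=-\sum_{j=1}^l\gamma_{ks}(x_0)\,z_j^k
 \big(\bar z_j^s-\bar z_{j+1}^s\big)+O(|z|^3),\qquad \bar z_{l+1}=0 .
\]
So $p$ is a critical point of the Hermitian type. As in
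\cite[Proposition 8.1]{K}, the matrix $H$ is block triangular, with $l$
diagonal blocks $\gamma(x_0)$. By (\ref{E:u}),
\[
 \det H=(\det\gamma(x_0))^l=e^{S_0(p)}\neq0 .
\]
The critical point is therefore nondegenerate, and (\ref{E:C}) holds because
the leading term of $K_{x_0}$ is evaluation at $p$.

Now let $x_0$ vary in $U$. Apply Proposition \ref{P:T} to
$G=\chi(x_0)f(x_1,\ldots,x_l)$, where $\chi\in C_0^\infty(U)$, with $D$ a
coordinate derivative in one of $x_1,\ldots,x_l$. By (\ref{E:S}) we have
$DW=DS$ and $\dot W=\dot S+\dot u(x_0)$, while $\dot\mu=\dot u\,\mu$.
Equations (\ref{E:TA}) and (\ref{E:TB}) become
\begin{gather*}
 \int_U\chi(x_0)\,K_{x_0}(Df+f\,DS)\,\mu(x_0)=0,\\
 \int_U\chi(x_0)\left(\frac{d}{d\nu}K_{x_0}(f)
 -K_{x_0}(\dot f+\dot Sf)\right)\mu(x_0)=0 .
\end{gather*}
Since $\chi$ is arbitrary and the leading term of $\mu$ vanishes nowhere,
$K_{x_0}$ satisfies (\ref{E:A}) and (\ref{E:B}) for every $x_0\in U$. The last
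assertion follows from Proposition \ref{P:unique}.
\end{proof}

\section{Appendix}

Theorem \ref{T:main} required no general existence theorem for FOIs, because
$K^{(l)}_{x_0}$ itself solves the axioms. For completeness we show that the
stationary phase series of any kernel satisfies (\ref{E:A}) and (\ref{E:B}).
With Proposition \ref{P:unique}, this gives all of \cite[Theorem 4.1]{K}. The
construction is the one in the Appendix of \cite{K}, to which we add a direct
check of (\ref{E:B}).

Return to the notation of Section 2, let $p=0$, and replace functions with
their Taylor series. Give $y^j$ degree $1$ and $\nu$ degree $2$. We work in
the algebra of series $\sum_{s\geq s_0}f_s$, where
$f_s\in\C[y,\nu,\nu^{-1}]$ is homogeneous of degree $s$. Let
$Q=\frac12h_{jk}y^jy^k$ be the quadratic part of $\varphi_{-1}$, let
$(h^{jk})$ be the inverse of the symmetric matrix $(h_{jk})$, and set
\[
 \Delta=-\frac12h^{jk}\p_j\p_k,\qquad E(f)=e^{\nu\Delta}f\,\big|_{y=0}.
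\]
From $[\Delta,y^k]=-h^{kj}\p_j$ we get $E(y^kf)=-\nu h^{kj}E(\p_jf)$. This is
(\ref{E:A}) for $S^\circ=\nu^{-1}Q-\frac n2\log\nu$. Applying it twice, we
find that
\[
 E(Qf)=-\frac\nu2E\big(\p_k(y^kf)\big)=-\frac{n\nu}{2}E(f)-\nu^2E(\Delta f).
\]
Since $\frac{d}{d\nu}E(f)=E(\dot f+\Delta f)$, this is (\ref{E:B}) for
$S^\circ$.

In general $S=S^\circ+S_0(0)+R$, where all terms of $R$ have positive degree.
Hence $e^R$ lies in our algebra, and $\Lambda(f)=E(e^Rf)$ satisfies
(\ref{E:A}) and (\ref{E:B}) for $S$ by the Leibniz rule. Because $E$ preserves
degrees, $\Lambda=\Lambda_0+\nu\Lambda_1+\ldots$, where $\Lambda_0(f)=f(0)$
and $\Lambda_r(f)$ depends only on the jet of $f$ of order $2r$. Thus
$\Lambda$ is a FOI strongly associated with $e^Sdy$.

\end{document}
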